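\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\spn}{\operatorname{span}}

\begin{document}

\title[Filling times and lifetime in the Linial--Meshulam process]
{Filling times and the lifetime sum in the Linial--Meshulam process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hiraoka and Shirai proved that the expected weight of the minimum spanning
acycle in the $d$-Linial--Meshulam process on $n$ vertices, or equivalently the
expected lifetime sum of its persistent homology in degree $d-1$, has order
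$n^{d-1}$. We give a proof that uses only linear algebra and linearity of
expectation. To each $d$-simplex we attach the time at which the other
simplices fill its boundary. One dimension count bounds the mean of this time,
and a second one bounds the lifetime sum. The resulting upper and lower bounds
hold for all $n$ and $d$, over any field, and differ by a factor of $2$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Give the edges of the complete graph on $n$ vertices independent weights,
uniformly distributed on $[0,1]$, and read each weight as the time at which the
edge appears. The growing graph so obtained is the Erd\H{o}s--R\'enyi graph
process. Let $L_0$ be the least total weight of a spanning tree. Its mean was
determined asymptotically by Frieze \cite{frieze}.

\medskip\noindent
{\bf Frieze's $\zeta(3)$-Limit Theorem.}
{\it $\E[L_0]\to\zeta(3)$ as $n\to\infty$.}
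\medskip

Hiraoka and Shirai \cite{hs} carried this problem to higher dimensions. The
graph process is replaced by the $d$-Linial--Meshulam process \cite{lm,mw}, in
which all simplices of dimension less than $d$ are present from the start and
the $d$-simplices appear at independent uniform times. Spanning trees are
replaced by the spanning acycles of Kalai \cite{kalai}. The least weight of a
spanning acycle equals the lifetime sum $L_{d-1}$ of the persistent homology in
degree $d-1$, and
\begin{equation}\label{eq:integral}
 L_{d-1}=\int_0^1\beta_{d-1}(t)\,dt,
\end{equation}
where $\beta_{d-1}(t)$ is the reduced Betti number at time $t$. The main result
of \cite{hs}, Theorem 1.2 there, is that $\E[L_{d-1}]$ has order $n^{d-1}$. We
prove it in the following form.

\begin{thm}\label{thm:main}
Let $n>d\ge1$. For the $d$-Linial--Meshulam process on $n$ vertices, with
coefficients in any field,
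\begin{equation}\label{eq:main}
 \frac{d+1}{2n}\binom{n-1}{d}\le \E[L_{d-1}]\le\frac{d+1}{n}\binom{n-1}{d}.
\end{equation}
In particular, $\E[L_{d-1}]=\Theta(n^{d-1})$ as $n\to\infty$ for every fixed $d$.
\end{thm}

Asymptotically, the lower bound agrees with that of \cite{hs}, and the upper
bound is smaller by a factor of $8$.

The difficulty lies in the upper bound, of which we know two earlier proofs.
The one in \cite{hs} combines a Kruskal--Katona-type rank inequality
\cite{lnpr}, a coupling of complexes with prescribed numbers of faces, and an
estimate of Hoffman, Kahle and Paquette \cite{hkp}. The one by Hino and
Kanazawa \cite{hk} rests on a quantitative cohomology vanishing theorem and on
spectral estimates for links. It applies to many other processes and, together
with the work of Linial and Peled \cite{lp}, gives the limit of
$\E[L_{d-1}]/n^{d-1}$. For the later development into limit theorems for
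persistence diagrams, see \cite{fmt,meszaros,hk2}.

Our proof needs none of these tools. There are $N=\binom{n}{d+1}$ simplices of
dimension $d$, and their boundaries span a space of dimension
$r=\binom{n-1}{d}$. Let $h_\sigma$ be the time at which the simplices other
than $\sigma$ fill the boundary of $\sigma$. By symmetry, these times have a
common mean $\mu$. The simplices born before their filling times have linearly
independent boundaries, which gives $N\mu\le r$. The lifetime sum is at most
the sum of the filling times of the $r$ simplices through one vertex, which
gives $\E[L_{d-1}]\le r\mu$. Hence $\E[L_{d-1}]\le r^2/N$, and this is the
upper bound in \eqref{eq:main}.

The ingredients have precedents in other subjects. The time $h_\sigma$ is the
Vickrey--Clarke--Groves threshold of an element of a weighted matroid, capped
at $1$. Its independence from the element's own weight is basic to the work of
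Janson and Sorkin \cite{js}. The relation between $N\mu$ and $r$ is a form of
the area theorem for erasure channels \cite{akt}, which is combined with
symmetry in \cite{rm}. The bound $r\cdot(r/N)$ has the same shape as the
inequality of Dyer, Frieze and McDiarmid for linear programs with random costs
\cite{dfm}; see also \cite{mcdiarmid} for the greedy algorithm on matroids. For
random complexes, a closely related link between the minimum spanning acycle
and the shadow is used in \cite{fmt}. We claim no priority for these ideas or
for their consequences for general matroids. Our contribution is the
observation that they give a complete proof of the Hiraoka--Shirai theorem in a
few lines.

The plan of the paper is as follows. Section~\ref{sec:ph} recalls the
definitions and, for completeness, proves the deterministic lifetime formula of
\cite{hs}. Section~\ref{sec:process} introduces the process and a basis of its
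cycle space. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, using
from the earlier sections only \eqref{eq:integral} and this basis.
Section~\ref{sec:decay} draws a further estimate from the same argument, and
Section~\ref{sec:remarks} discusses the limiting constant and the scope of the
method.

\section{Persistent Homology and Lifetime}\label{sec:ph}

\subsection{Homology}
Fix a field $K$. Let $X$ be a finite simplicial complex with ordered vertices.
We write $X_k$ for its set of $k$-simplices and $X^{(k)}$ for its $k$-skeleton.
The chain space $C_k(X)$ is the $K$-vector space with basis $X_k$, and
$C_{-1}(X)=K$ is spanned by the empty simplex. For $v_0<\dots<v_k$, the
boundary map is
\[
 \partial\{v_0,\dots,v_k\}
 =\sum_{j=0}^k(-1)^j\bigl(\{v_0,\dots,v_k\}\setminus\{v_j\}\bigr).
\]
The spaces of $k$-cycles and $k$-boundaries are denoted by $Z_k(X)$ and
$B_k(X)$. Then $H_k(X)=Z_k(X)/B_k(X)$ is the reduced homology, and
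$\beta_k(X)$ is its dimension.

\subsection{Lifetime Sum}
A filtration of $X$ is given by birth times $t_\sigma\in[0,\infty)$ such that
$t_\tau\le t_\sigma$ whenever $\tau\subset\sigma$. Put
$X(t)=\{\sigma\in X\mid t_\sigma\le t\}$ and $\beta_k(t)=\beta_k(X(t))$.
The persistent homology $\{H_k(X(t))\}_{t\ge0}$ is a direct sum of finitely
many interval modules \cite{zc}, each of which is one-dimensional on an
interval $[b_i,d_i)$ and zero elsewhere. The \emph{lifetime sum} is defined as
$L_k=\sum_i(d_i-b_i)$. Since $\beta_k(t)$ counts the intervals that contain
$t$, we have
\begin{equation}\label{eq:lifetime}
 L_k=\int_0^\infty\beta_k(t)\,dt .
\end{equation}

\subsection{Minimum Spanning Acycle}
This subsection identifies the lifetime sum with a minimum weight. For a set
$S$ of simplices, let $\wt(S)=\sum_{\sigma\in S}t_\sigma$.

\begin{defn}
A set $S\subset X_k$ is a \emph{$k$-spanning acycle} if the boundaries
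$\partial\sigma$, $\sigma\in S$, form a basis of $Z_{k-1}(X)$. We write
$\cS^{(k)}$ for the family of these sets.
\end{defn}

Equivalently, $\beta_k$ and $\beta_{k-1}$ vanish for $X^{(k-1)}\sqcup S$. The
top integral homology of a complex is free. Thus, in characteristic zero, the
condition says that the integral homology of $X^{(k-1)}\sqcup S$ is zero in
degree $k$ and finite in degree $k-1$, which is the definition used in
\cite{hs}.

The next statement is \cite[Theorem 1.1]{hs}. We prove it by the standard
greedy argument; compare \cite{js,sty}.

\begin{prop}\label{prop:msa}
Suppose that $1\le d\le\dim X$ and
$\beta_{d-1}(X^{(d)})=\beta_{d-2}(X^{(d-1)})=0$. Then every filtration of $X$
satisfies
\[
 L_{d-1}=\min_{T\in\cS^{(d)}}\wt(T)
 -\max_{S\in\cS^{(d-1)}}\wt(X_{d-1}\setminus S).
\]
\end{prop}

\begin{proof}
Let $k\in\{d-1,d\}$, and put $\rho_k(t)=\dim B_{k-1}(X(t))$. By hypothesis,
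$\rho_k:=\dim B_{k-1}(X)=\dim Z_{k-1}(X)$. A $k$-spanning acycle has $\rho_k$
elements, and at least $\rho_k-\rho_k(t)$ of them are born after time $t$.
Now scan $X_k$ in order of birth, and keep each simplex whose boundary is not
in the span of the boundaries of its predecessors. This produces a spanning
acycle for which equality holds at every $t$. Integration gives
\[
 \min_{S\in\cS^{(k)}}\wt(S)=\int_0^\infty(\rho_k-\rho_k(t))\,dt .
\]
By the rank--nullity theorem,
$\beta_{d-1}(t)=|X(t)_{d-1}|-\rho_{d-1}(t)-\rho_d(t)$. For large $t$, this
reads $0=|X_{d-1}|-\rho_{d-1}-\rho_d$. Subtracting, we get
\[
 \beta_{d-1}(t)=(\rho_d-\rho_d(t))+(\rho_{d-1}-\rho_{d-1}(t))
 -|\{\sigma\in X_{d-1}\mid t_\sigma>t\}| .
\]
The last term integrates to $\wt(X_{d-1})$, and the claim follows from
\eqref{eq:lifetime}.
\end{proof}

\section{Linial--Meshulam Process}\label{sec:process}

Let $n>d\ge1$. Let $\Delta$ be the full simplex on $\{1,\dots,n\}$, and let
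$F=\Delta_d$ be its set of $d$-simplices. Take independent random variables
$t_\sigma$, $\sigma\in F$, uniformly distributed on $[0,1]$. The
\emph{$d$-Linial--Meshulam process} is the filtration
\[
 \cK(t)=\Delta^{(d-1)}\sqcup\{\sigma\in F\mid t_\sigma\le t\}
\]
of $\Delta^{(d)}$. Its space of $(d-1)$-cycles is $Z=Z_{d-1}(\Delta)$ at all
times, so
\begin{equation}\label{eq:quotient}
 \beta_{d-1}(t)=\dim Z/B(t),\qquad
 B(t)=\spn\{\partial\sigma\mid\sigma\in F,\ t_\sigma\le t\}.
\end{equation}
Let $A=\{\sigma\in F\mid 1\in\sigma\}$, and set
\[
 N=|F|=\binom{n}{d+1},\qquad r=|A|=\binom{n-1}{d},
 \qquad\text{so that}\qquad \frac rN=\frac{d+1}{n}.
\]
We use the familiar cone basis.

\begin{lem}\label{lem:cone}
The boundaries $\partial\sigma$, $\sigma\in A$, form a basis of $Z$. In
particular, $\dim Z=r$.
\end{lem}

\begin{proof}
If $\tau$ is a simplex avoiding the vertex $1$, then
$\partial(\{1\}\cup\tau)$ equals $\tau$ plus terms that contain $1$. It follows
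that $\partial$ is injective on chains supported on simplices containing $1$,
which gives linear independence. It also follows that from any $z\in Z$ we can
subtract a combination of the $\partial\sigma$, $\sigma\in A$, to obtain a
cycle supported on simplices containing $1$. By the same injectivity, this
cycle is zero.
\end{proof}

Hence $\beta_{d-1}(t)=0$ for $t\ge1$, and \eqref{eq:lifetime} becomes
\eqref{eq:integral}. The lemma, in dimensions $d$ and $d-1$, also shows that
Proposition~\ref{prop:msa} applies to $\Delta^{(d)}$; for $d=1$, its second
hypothesis only says that there is a vertex. All $(d-1)$-simplices have weight
zero, so $L_{d-1}=\min_{T\in\cS^{(d)}}\wt(T)$. Theorem~\ref{thm:main} is
therefore also a statement about the minimum spanning acycle.

\section{Expectation of Lifetime Sum}\label{sec:main}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}
For $\sigma\in F$, let
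\[
 B_\sigma(t)=\spn\{\partial\tau\mid\tau\in F\setminus\{\sigma\},\ t_\tau\le t\}.
\]
The \emph{filling time} $h_\sigma$ is the least $t\in[0,1]$ with
$\partial\sigma\in B_\sigma(t)$, and is $1$ if there is no such $t$.

Since $h_\sigma$ is a function of the other birth times, it is independent of
$t_\sigma$. A permutation of the vertices preserves the joint law of the birth
times and, up to signs, the linear relations among the boundaries. Such
permutations act transitively on $F$, so $\mu=\E[h_\sigma]$ does not depend on
$\sigma$.

\begin{lem}\label{lem:first}
$N\mu\le r$.
\end{lem}

\begin{proof}
Let $T=\{\sigma\in F\mid t_\sigma<h_\sigma\}$. Suppose that the boundaries of
the simplices in $T$ satisfy a nontrivial linear relation. Among the simplices
with nonzero coefficient, choose $\sigma$ with the largest birth time. Then
$\partial\sigma\in B_\sigma(t_\sigma)$, so $h_\sigma\le t_\sigma$, contrary to
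$\sigma\in T$. These boundaries are therefore linearly independent in $Z$, and
$|T|\le r$.

Since $t_\sigma$ is uniform on $[0,1]$ and independent of $h_\sigma\in[0,1]$,
we have $\P(t_\sigma<h_\sigma)=\E[h_\sigma]=\mu$. Thus $N\mu=\E|T|\le r$.
\end{proof}

\begin{lem}\label{lem:second}
$L_{d-1}\le\sum_{\sigma\in A}h_\sigma$.
\end{lem}

\begin{proof}
Let $0\le t<1$. If $h_\sigma\le t$, then
$\partial\sigma\in B_\sigma(t)\subset B(t)$. By Lemma~\ref{lem:cone}, the
quotient $Z/B(t)$ is therefore spanned by the classes of those
$\partial\sigma$ with $\sigma\in A$ and $h_\sigma>t$. Hence
$\beta_{d-1}(t)\le|\{\sigma\in A\mid h_\sigma>t\}|$, and integration over $t$
proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The two lemmas give
\[
 \E[L_{d-1}]\le r\mu\le\frac{r^2}{N}.
\]
For the lower bound, note that $\dim B(t)$ is at most the number of
$d$-simplices born by time $t$, whose mean is $Nt$. By \eqref{eq:quotient},
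$\E[\beta_{d-1}(t)]\ge r-Nt$. Since $r/N\le1$ and $\beta_{d-1}(t)\ge0$, we get
\[
 \E[L_{d-1}]\ge\int_0^{r/N}(r-Nt)\,dt=\frac{r^2}{2N}.
\]
Finally, $r^2/N=\frac{d+1}{n}\binom{n-1}{d}\sim\frac{d+1}{d!}\,n^{d-1}$.
\end{proof}

\begin{rem}
The proof in \cite{hs} works with the set of $d$-simplices whose addition
would lower $\beta_{d-1}(t)$, and bounds the Betti number by $(d+1)/n$ times
the size of this set. We need such a comparison only in expectation, where it
follows from one fixed basis and symmetry. This removes the Kruskal--Katona-type
inequality. Lemma~\ref{lem:first} takes the place of both the coupling and the
estimate from \cite{hkp}.
\end{rem}

\subsection{Decay of the Betti Number}\label{sec:decay}
The following refinement is not needed for Theorem~\ref{thm:main}. It comes
from running the same two counts at a fixed time.

\begin{prop}\label{prop:decay}
For $n>d\ge1$ and $0\le t\le1$, over any field,
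\[
 \E[\beta_{d-1}(t)]\le\binom{n-1}{d}(1-t)^{n/(d+1)} .
\]
\end{prop}

\begin{proof}
Both sides vanish at $t=1$. For $0\le t<1$, put $b(t)=\E[\beta_{d-1}(t)]$ and
$q(t)=\P(h_\sigma>t)=\P(\partial\sigma\notin B_\sigma(t))$. Both functions are
polynomials in $t$.

Almost surely, the birth times are distinct and less than $1$. In that case,
$t_\sigma<h_\sigma$ holds exactly when $\dim B(\cdot)$ increases at time
$t_\sigma$. Each increase is by one, and $B(1)=Z$. Therefore
$\beta_{d-1}(t)=|\{\sigma\in F\mid t<t_\sigma<h_\sigma\}|$, and independence
gives
\[
 b(t)=N\int_t^1q(s)\,ds,\qquad b'(t)=-Nq(t).
\]
Next, $\partial\sigma\in B(t)$ if either $t_\sigma\le t$ or $h_\sigma\le t$. As
in Lemma~\ref{lem:second}, it follows that $\beta_{d-1}(t)$ is at most the
number of $\sigma\in A$ with $t_\sigma>t$ and $h_\sigma>t$. Hence
\[
 b(t)\le r(1-t)q(t)=-\frac rN(1-t)\,b'(t).
\]
This says that $b(t)(1-t)^{-N/r}$ is nonincreasing on $[0,1)$. Its value at
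$t=0$ is $r$, and $N/r=n/(d+1)$.
\end{proof}

\section{Concluding Remarks}\label{sec:remarks}

\subsection{Limiting Constant}
Let $d\ge2$ and $K=\mathbb{R}$. The theorem of Linial and Peled \cite{lp},
combined with the Euler--Poincar\'e formula, states that for each $c>0$ the
ratio $\beta_{d-1}(c/n)/\binom nd$ converges in probability to
\[
 g_d(c)=\max_u\Bigl\{u+cu(1-u)^d-\frac{c}{d+1}\bigl(1-(1-u)^{d+1}\bigr)\Bigr\},
\]
where $u$ ranges over the solutions of $u=e^{-c(1-u)^d}$ in $[0,1]$; see also
\cite[Section 1.3]{meszaros}. The ratio is at most $1$, so its mean converges
as well. By Proposition~\ref{prop:decay}, this mean is at most $e^{-c/(d+1)}$
for all $n\ge c$. Dominated convergence then yields
\[
 \frac{\E[L_{d-1}]}{n^{d-1}}
 =\frac{\binom nd}{n^d}\int_0^n\frac{\E[\beta_{d-1}(c/n)]}{\binom nd}\,dc
 \longrightarrow\frac1{d!}\int_0^\infty g_d(c)\,dc .
\]
This limit was conjectured in \cite{hs} and proved in \cite{hk}. Unlike
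Theorem~\ref{thm:main}, the derivation just given depends on the deep result of
\cite{lp}. Proposition~\ref{prop:decay} replaces only the tail estimate of
\cite{hk}.

\subsection{Scope of the Argument}
Section~\ref{sec:proof} uses only that we have $N$ vectors spanning a space of
dimension $r$, that their birth times are independent and uniform, and that
the symmetries of their linear dependencies act transitively on them. It does
not apply as it stands to the clique complex process, where the birth times of
higher-dimensional simplices are dependent. The order of the expected lifetime
sum for that process is determined in \cite{hk}.

\end{document}
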